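\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{pd}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
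\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\lt}{\otimes^{\mathbf L}}

\begin{document}

\title[Duality and the grade of quasi-complete intersections]{Ext-Tor duality, algebras of finite projective dimension, and the grade conjecture for quasi-complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasi-complete intersection, grade, Cohen-Macaulay ring, finite projective dimension, Ext-Tor duality.}
\subjclass[2020]{Primary 13D22, 13D05, 13C15; Secondary 13D03, 13D07, 13H10}

\begin{abstract}
We disprove the conjecture of Avramov, Henriques and \c Sega that every quasi-complete intersection ideal $I$ of a local ring $R$ has grade $\dim R-\dim R/I$, and we determine exactly how far the equality can fail. If the first Koszul homology of a minimal generating set has rank $h\geq 1$, then the triples $(\grade I,\height I,\dim R-\dim R/I)$ that occur are precisely the nondecreasing ones whose last entry exceeds the first by at most $h-1$. In particular, the Cohen-Macaulay property does not descend along quasi-complete intersection homomorphisms, even from an Artinian ring to a unique factorization domain. The examples are finite algebras of finite projective dimension over a complete intersection, built with the help of a duality between Ext and Tor.
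\end{abstract}

\maketitle

\section{Motivation: A conjecture on quasi-complete intersections}

Let $I$ be a proper ideal of a local ring $R$, put $S=R/I$, and let $K$ be the Koszul complex on a generating set of $I$. The ideal is a \emph{quasi-complete intersection} (q.c.i.) if $H_1(K)$ is free over $S$ and the canonical map $\bigwedge_SH_1(K)\to H(K)$ is bijective. By a theorem of Blanco, Majadas and Rodicio \cite{BMR}, this happens exactly when the Andr\'e-Quillen homology of $R\to S$ vanishes in degrees at least $3$. Vanishing in degrees at least $2$ characterizes ideals generated by regular sequences, and the two classes share many properties. For instance, every q.c.i.\ ideal satisfies
\begin{equation}\label{depth}
\grade I=\depth R-\depth S,
\end{equation}
see \cite[Theorem 4.1]{AHS}. The corresponding formula for Krull dimension was proposed in \cite[Section 4]{AHS}.

\begin{conjecture}[Avramov-Henriques-\c Sega]\label{conj}
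If $I$ is a q.c.i.\ ideal of a local ring $R$, then $\grade I=\dim R-\dim R/I$.
\end{conjecture}

By \eqref{depth}, the conjecture says that $R$ and $S$ have the same Cohen-Macaulay defect. It is clear when $R$ is Cohen-Macaulay. It is proved in \cite[Theorem 4.1]{AHS} in three further cases: when $S$ has finite complete intersection dimension over $R$, when $I$ is generated by a sequence of regular elements and exact zero-divisors, and when $I$ is quasi-homogeneous. Ideals outside the second class were found in \cite{KSV}, and the relation between q.c.i.\ ideals and nested pairs of complete intersection ideals is studied in \cite{KS}. We know of no earlier counterexample.

Our main result, Theorem \ref{main}, shows that Conjecture \ref{conj} is false over every field. It already fails for a two-generated ideal $I$ in a one-dimensional ring of depth zero, with $R/I$ Artinian. We also find the statement that replaces it. Write $h(I)$ for the rank of $H_1(K)$ when the generating set is minimal. If $h(I)\geq 1$, then
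$$\grade I\ \leq\ \height I\ \leq\ \dim R-\dim R/I\ \leq\ \grade I+h(I)-1,$$
and there are no other relations among these four numbers (Theorem \ref{classification}).

Lemma \ref{duality} resembles an idea used by Holanda and Miranda-Neto \cite[Theorem 2.1]{HM} in their work on freeness criteria: dualizing into a canonical module exchanges $\Ext(M,N)$ and $\Tor(M,N^\dagger)$. In Section \ref{dualsec} we apply Matlis duality to the Artinian Gorenstein quotients of a Gorenstein ring. It lets us remove unwanted homology from a perfect complex while keeping a given map to a module, and so produces modules of finite projective dimension with small support. Modules are not enough for Conjecture \ref{conj}, because the support has to become the whole spectrum of a ring. In Section \ref{algsec} we therefore glue the modules, one dimension at a time, into algebras. The conjecture is treated in Section \ref{mainsec}, and Section \ref{moresec} contains the classification and further consequences.

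Several ingredients have precedents. Modules of finite projective dimension with unexpected intersection behavior go back to Dutta, Hochster and McLaughlin \cite{DHM}. Roberts and Srinivas \cite{RS} obtained such modules of finite length from the localization theorem of Thomason and Trobaugh \cite{TT}, and Section \ref{dualsec} follows their strategy in positive dimension. The gluing in Section \ref{algsec} is akin to Smoke's reduction of perfect modules to cyclic ones \cite{Sm}.

\medskip

\noindent{\it Conventions and notation.} Rings are commutative and Noetherian, and \emph{finite} means finitely generated as a module. Over a local ring $(A,\m,k)$, we write $E$ for the injective hull of $k$ and $(-)^\vee=\Hom_A(-,E)$. Complexes are indexed homologically, and morphisms between them are taken in the derived category. For a module $M$, the complex $M[j]$ is $M$ placed in degree $j$, and $\Ext^j_A(T,M)$ is the module of morphisms $T\to M[j]$. A complex is \emph{perfect} if it is isomorphic to a bounded complex of finite free modules. It has \emph{finite length homology} if the sum of all its homology modules has finite length. A \emph{finite local $A$-algebra} is a nonzero local ring that is a finite $A$-module. Our general reference is \cite{BH}.

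\section{Duality and modules of finite projective dimension}\label{dualsec}

Throughout this section, $(A,\m,k)$ is a Gorenstein local ring of dimension $n\geq 1$. Fix a system of parameters $x_1,\ldots,x_n$ and set
$$\q_r=(x_1^r,\ldots,x_n^r),\qquad B_r=A/\q_r.$$
The canonical module of $B_r$ is $B_r^\vee=(0:_E\q_r)$. It is isomorphic to $B_r$, and the union of these modules is $E$.

\begin{definition}
An $A$-module is \emph{elementary} if it is isomorphic to a finite direct sum of copies of some $B_r$.
\end{definition}

An elementary module has finite length and finite projective dimension, and it is isomorphic to its Matlis dual. The next lemma is the form of Ext-Tor duality that we need.

\begin{lemma}\label{duality}
Let $T$ be a complex with finite total homology. For every $j$ there are natural isomorphisms
$$\Ext^j_A(T,B_r^\vee)\cong H_j(T\lt_AB_r)^\vee,\qquad
\varinjlim_r\,\Ext^j_A(T,B_r^\vee)\cong\Ext^j_A(T,E)\cong H_j(T)^\vee.$$
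\end{lemma}

\begin{proof}
Let $F$ be a resolution of $T$ by finite free modules. Adjunction gives $\Hom_A(F,B_r^\vee)\cong(F\otimes_AB_r)^\vee$. Since each $F_i$ is finite, the direct limit of these complexes is $F^\vee$. Now take homology.
\end{proof}

\begin{lemma}\label{cover}
Let $T$ be a complex with finite length homology and let $j$ be an integer.
\begin{itemize}
\item[(i)] There are an elementary module $K$ and a morphism $\beta\colon T\to K[j]$ with $H_j(\beta)$ injective. If $j\neq 0$ and a morphism $\alpha\colon X\to T$ from a finite module $X$ is given, one can also arrange that $\beta\alpha=0$.
\item[(ii)] There are an elementary module $K$ and a morphism $\gamma\colon K[j]\to T$ with $H_j(\gamma)$ surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an embedding $H_j(T)\to E^e$. By Lemma \ref{duality}, it is induced by a morphism $\beta\colon T\to (B_r^\vee)^e[j]$ for some $r$, and $H_j(\beta)$ is injective. If $j\ne0$, the same lemma gives $\varinjlim_r\Ext^j_A(X,B_r^\vee)=H_j(X)^\vee=0$. Hence $\beta\alpha$ becomes zero after increasing $r$. This proves (i).

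For (ii), apply (i) to $T^\vee$ in degree $-j$ and dualize, using $T^{\vee\vee}\cong T$.
\end{proof}

The next lemma is a special case of the extension theorem for perfect complexes in \cite[Section 5]{TT}. We give a direct proof.

\begin{lemma}\label{extend}
Let $Y$ be a finite $A$-module and let $t\in A$. Suppose that, for every prime $\p\neq\m$, the $A_\p$-module $Y_\p$ has finite projective dimension and $t$ acts injectively on it. Then there are a perfect complex $G$ and a morphism $G\to Y/tY$ whose cone has finite length homology.
\end{lemma}

\begin{proof}
Cut off a resolution of $Y$ by finite free modules above degree $2n$. This gives a perfect complex $P$, a finite module $\Omega$, and an exact triangle
$$\Omega[2n]\longrightarrow P\xrightarrow{\ p\ }Y\xrightarrow{\ \delta\ }\Omega[2n+1].$$
Put $C=\RHom_A(Y,\Omega)$, so that $\delta\in H^{2n+1}(C)$. For $\p\neq\m$ we have $\pd_{A_\p}Y_\p\leq n$, so $C_\p$ has no cohomology above degree $n$. The \v Cech complex
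$$\check C=\Big(\bigoplus_iA_{x_i}\to\cdots\to A_{x_1\cdots x_n}\Big)$$
lies in cohomological degrees $0,\ldots,n-1$. Therefore $H^{2n+1}(\check C\otimes_AC)=0$. The triangle $\mathrm R\Gamma_\m C\to C\to\check C\otimes_AC$ now shows that $\delta$ lifts to
$$H^{2n+1}_\m(C)=\varinjlim_r\,\Ext^{2n+1}_A(B_r\lt_AY,\Omega).$$
In other words, $\delta$ factors through $Y\to B_r\lt_AY$ for some $r$.

Set $\q=\q_r$. For a complex $Z$, let $\mu_Z\colon\q\lt_AZ\to Z$ be the multiplication map. We have shown that $\delta\mu_Y=0$. Hence $\mu_Y=ps$ for some $s\colon\q\lt_AY\to P$. Define
\begin{equation}\label{theta}
\theta=\mu_P+(t-1)\,s\circ(\q\lt_Ap)\colon\ \q\lt_AP\longrightarrow P,
\end{equation}
and let $G$ be its cone. It is perfect, because $\pd_A\q<\infty$. We have $p\theta=t\,\mu_Y\circ(\q\lt_Ap)$, so the composite $P\to Y\to Y/tY$ vanishes on $\theta$. It therefore factors through a morphism $G\to Y/tY$.

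Localize at a prime $\p\neq\m$. Then $\q_\p=A_\p$, and $s_\p$ is a section of $p_\p$. It yields a decomposition $P_\p\cong Y_\p\oplus\Omega_\p[2n]$, in which $\theta_\p$ is multiplication by $t$ on the first summand and the identity on the second. Since $t$ is injective on $Y_\p$, the morphism $G_\p\to(Y/tY)_\p$ is an isomorphism. The cone of $G\to Y/tY$ thus has finite total homology supported at $\m$, as required.
\end{proof}

We can now prove the main technical result of the section.

\begin{theorem}\label{modules}
Let $Y$ and $t$ be as in Lemma \ref{extend}, and put $X=Y/tY$. There is an exact sequence of finite $A$-modules
$$0\longrightarrow L\longrightarrow W\longrightarrow X\longrightarrow 0$$
in which $L$ has finite length and $W$ has finite projective dimension.
\end{theorem}

\begin{proof}
Call a morphism $\alpha\colon X\to T$ \emph{admissible} if $T$ has finite length homology and the cone of $\alpha$ is perfect. Lemma \ref{extend} provides one. We modify it in two stages until the homology of $T$ is concentrated in degree $1$.

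Suppose that the lowest nonzero homology of $T$ lies in degree $j\leq 0$. Choose $\gamma\colon K[j]\to T$ as in Lemma \ref{cover}(ii), and let $T'$ be its cone. Then $H_i(T')=0$ for $i\leq j$. Since $K$ is perfect and has finite length, the octahedral axiom shows that $X\to T\to T'$ is admissible. After finitely many such steps, we may assume that $H_i(T)=0$ for $i\leq 0$.

Suppose now that the highest nonzero homology of $T$ lies in degree $j\geq 2$. By Lemma \ref{cover}(i), choose $\beta\colon T\to K[j]$ with $H_j(\beta)$ injective and $\beta\alpha=0$. Complete it to a triangle $T'\to T\to K[j]$. The homology of $T'$ has finite length and lies in degrees $1,\ldots,j-1$. As $\beta\alpha=0$, the morphism $\alpha$ lifts to $\alpha'\colon X\to T'$, which is admissible by the octahedral axiom.

After finitely many steps we reach an admissible morphism $X\to L[1]$, where $L$ is a module of finite length. In the triangle $L\to W\to X\to L[1]$, the complex $W$ is perfect and has homology only in degree zero. This gives the desired sequence.
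\end{proof}

\begin{remark}
If $A$ and $Y$ are graded and $t$ has positive degree, the morphism \eqref{theta} is not homogeneous. This is where the construction leaves the graded setting, as it must in view of \cite[Theorem 4.1]{AHS}.
\end{remark}

\section{Algebras of finite projective dimension}\label{algsec}

We first show how to turn an extension as in Theorem \ref{modules} into an ideal of an algebra. We then apply this repeatedly over one particular complete intersection.

\subsection{A gluing construction}

\begin{proposition}\label{glue}
Let $(A,\m,k)$ be a local ring and $J\subseteq\m$ an ideal. Consider an exact sequence of $A$-modules
$$0\longrightarrow L\longrightarrow W\xrightarrow{\ \pi\ }A/J\longrightarrow 0$$
with $L$ of finite length. Let $y\in\m$ be an $A$-regular element with $yL=0$. Then there are an ideal $\fd$ with $\sqrt{\fd}=\sqrt{J+(y)}$, a finite local $A$-algebra $D$, and surjections of $A$-algebras
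$$D\longrightarrow A/J\qquad\text{and}\qquad D\longrightarrow A/\fd$$
such that the kernel of the second is isomorphic to $W$ as an $A$-module.
\end{proposition}

\begin{proof}
Since $JW\subseteq L$, we have $J^sW=0$ for some $s\geq1$. By the Artin-Rees lemma, $J^r\cap(y)\subseteq yJ^s$ for some $r\geq s$. As $y$ is regular, this means that
\begin{equation}\label{AR}
(J^r:y)\subseteq J^s.
\end{equation}
Put $\fd=J^r+(y)$ and choose $w_0\in W$ with $\pi(w_0)=1$. The element $yw_0$ is killed by $J$, so it can be multiplied by elements of $A/J$. Because $yL=0$, we have
\begin{equation}\label{yw}
yw=\pi(w)\cdot yw_0\qquad\text{for all }w\in W.
\end{equation}

Define a product on $W$ by $w*w'=\pi(w)\pi(w')\cdot yw_0$. It is $A$-bilinear and commutative. It is associative, since $(w*w')*w''=\pi(w)\pi(w')\pi(w'')\cdot y^2w_0$. Let $\widetilde D=A\oplus W$ be the $A$-algebra obtained by adjoining a unit, and consider the $A$-submodule
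$$\mathfrak n=\{(b+cy,\,-cw_0)\mid b\in J^r,\ c\in A\}\subseteq\widetilde D.$$
For $w\in W$, equation \eqref{yw} gives
$$(b+cy)w-c\,(w_0*w)=cyw-c\,\pi(w)\cdot yw_0=0.$$
Thus $\mathfrak n$ annihilates $W$, and so it is an ideal. If $b+cy=0$, then $c\in J^s$ by \eqref{AR}, whence $cw_0=0$. Thus $\mathfrak n\cap W=0$. It follows that $W$ embeds as an ideal in $D=\widetilde D/\mathfrak n$, with quotient $A/\fd$.

The map $\widetilde D\to A/J$ given by $(c,w)\mapsto c+y\pi(w)$ is a homomorphism of $A$-algebras, because $y\pi(w*w')=y\pi(w)\cdot y\pi(w')$. It kills $\mathfrak n$, and so induces a surjection $D\to A/J$. Finally, $D$ is finite over $A$ and $W*W\subseteq\m W$. Hence the image of $W$ in $D/\m D$ is a nilpotent ideal with quotient $k$, and $D$ is local.
\end{proof}

\subsection{The generic complete intersection}

Fix a field $k$ and an integer $h\geq 1$. Let $Q$ be the power series ring over $k$ in variables $a_1,\ldots,a_h$ and $u_{ij}$, $1\leq i,j\leq h$. For the rest of the paper, set
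$$f_i=\sum_{j=1}^hu_{ij}a_j,\qquad A=Q/(f_1,\ldots,f_h),\qquad N=A/(a_1,\ldots,a_h)=k[[u_{ij}]].$$
Let $\m$ be the maximal ideal of $A$ and $\fu$ the ideal generated by the $u_{ij}$, so that $A/\fu=k[[a_1,\ldots,a_h]]$. For $0\leq d\leq h$, put
$$\p_d=\fu+(a_{d+1},\ldots,a_h).$$
This is a prime ideal with $\dim A/\p_d=d$, and $\p_d+(a_1,\ldots,a_h)=\m$.

\begin{lemma}\label{generic}
The following statements hold.
\begin{itemize}
\item[(i)] The ring $A$ is a complete intersection of dimension $h^2$, the module $N$ is maximal Cohen-Macaulay, and each $a_j-u_{jj}$ is $A$-regular.
\item[(ii)] If $\p\neq\m$ is a prime containing $\fu$, then $A_\p$ is regular and $\fu_\p$ is generated by part of a regular system of parameters.
\item[(iii)] Let $K$ be the Koszul complex on $a_1,\ldots,a_h$ over $A$, with basis $e_1,\ldots,e_h$ in degree one. Then $H(K)$ is the exterior algebra on the free $N$-module whose basis consists of the classes of the $h$ cycles $z_i=\sum_ju_{ij}e_j$.
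\end{itemize}
\end{lemma}

\begin{proof}
(i) Modulo the $h^2$ linear forms $u_{ij}$ ($i\neq j$) and $a_j-u_{jj}$, the ring $Q$ becomes $k[[a_1,\ldots,a_h]]$ and $f_i$ becomes $a_i^2$. These forms and the $f_i$ thus make up a system of parameters of $Q$, hence a regular sequence. Also $N$ is regular of dimension $h^2$.

(ii) Let $\mathfrak P$ be the preimage of $\p$ in $Q$. Some $a_l$ is a unit in $Q_{\mathfrak P}$. The $h^2$ elements $u_{ij}$ are part of a regular system of parameters of $Q_{\mathfrak P}$. They generate the same ideal as the $h^2$ elements $f_1,\ldots,f_h$ and $u_{ij}$ ($j\neq l$). The latter are therefore part of a regular system of parameters as well.

(iii) There are quasi-isomorphisms of differential graded algebras
$$K\longleftarrow K(\underline a;Q)\otimes_QK(\underline f;Q)\longrightarrow N\otimes_QK(\underline f;Q).$$
The right-hand side is an exterior algebra over $N$ with zero differential, on generators $\xi_1,\ldots,\xi_h$. The cycle $z_i-\xi_i$ in the middle maps to $z_i$ on the left and to $-\xi_i$ on the right.
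\end{proof}

\begin{theorem}\label{algebras}
Let $0\leq d\leq h-1$, and let $\fa$ be an ideal of $A$ with radical $\p_d$. There are surjections of finite local $A$-algebras
$$R_d\longrightarrow R_{d-1}\longrightarrow\cdots\longrightarrow R_0\qquad\text{and}\qquad R_d\longrightarrow A/\fa$$
such that $\pd_AR_i<\infty$ and $\Supp_AR_i=V(\p_i)$ for every $i$.
\end{theorem}

\begin{proof}
We use induction on $d$, for all $\fa$ at once. If $d=0$, let $R_0$ be the quotient of $A$ by a system of parameters contained in $\fa$.

Assume $d\geq1$. Choose $r$ so large that
$$J=\fu^r+(a_{d+1}^r,\ldots,a_h^r)\subseteq\fa.$$
Since $d\leq h-1$, we can write $A/J=Y/tY$ with
$$Y=A/\big(\fu^r+(a_{d+1}^r,\ldots,a_{h-1}^r)\big),\qquad t=a_h^r.$$
We check the hypotheses of Theorem \ref{modules}. Let $\p\neq\m$ lie in the support of $Y$. By Lemma \ref{generic}(ii), the ring $A_\p$ is regular, so $Y_\p$ has finite projective dimension. By the same lemma, the $\fu$-adic filtration of $(A/\fu^r)_\p$ has factors that are free over $(A/\fu)_\p$, a localization of $k[[a_1,\ldots,a_h]]$. The sequence $a_{d+1}^r,\ldots,a_h^r$ is weakly regular on each factor, hence on $(A/\fu^r)_\p$. So $t$ is injective on $Y_\p$.

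We obtain an exact sequence $0\to L\to W\to A/J\to0$ with $L$ of finite length and $\pd_AW<\infty$. Note that $\Supp W=V(\p_d)$. Let $y$ be a positive power of $a_d-u_{dd}$ that kills $L$. It is $A$-regular by Lemma \ref{generic}(i), and $\sqrt{J+(y)}=\p_{d-1}$. Let $\fd$ and $D$ be given by Proposition \ref{glue}.

The induction hypothesis, applied to $\fd$, provides a chain $R_{d-1}\to\cdots\to R_0$ and a surjection $R_{d-1}\to A/\fd$. Form the fiber product
$$R_d=D\times_{A/\fd}R_{d-1}.$$
It is a finite $A$-algebra, and it is local because it is a fiber product of surjections of local rings. The projection onto $R_{d-1}$ gives an exact sequence of $A$-modules
$$0\longrightarrow W\longrightarrow R_d\longrightarrow R_{d-1}\longrightarrow0.$$
Hence $\pd_AR_d<\infty$ and $\Supp_AR_d=V(\p_d)$. The other projection gives the surjections $R_d\to D\to A/J\to A/\fa$.
\end{proof}

\section{Applications to the conjecture of Avramov, Henriques and \c Sega}\label{mainsec}

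We recall two facts from the literature.

\begin{lemma}[{\cite[Lemma 2.2]{Y}}]\label{yoshida}
Over a local ring, let $M$ be a finite module of finite projective dimension and $M'$ a maximal Cohen-Macaulay module. Then $\Tor_i(M,M')=0$ for all $i>0$.
\end{lemma}

\begin{lemma}[{\cite[Lemmas 1.2 and 1.3]{AHS}}]\label{ahs}
Let $I$ be a proper ideal of a local ring $R$.
\begin{itemize}
\item[(i)] If $I$ is q.c.i.\ and minimally generated by $c$ elements, then $\grade I=c-h(I)$.
\item[(ii)] If $R\to R'$ is flat and local, then $I$ is q.c.i.\ if and only if $IR'$ is.
\end{itemize}
\end{lemma}

The next statement links the ring $A$ of Section \ref{algsec} to q.c.i.\ ideals. Compare \cite{KS}, where base change from a generic pair of nested complete intersections is studied in general.

\begin{proposition}\label{basechange}
Let $A\to R$ be a local homomorphism with $\Tor^A_i(R,N)=0$ for all $i>0$. Then $I=(a_1,\ldots,a_h)R$ is a q.c.i.\ ideal, minimally generated by $h$ elements, with $h(I)=h$ and $\grade I=0$.
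\end{proposition}

\begin{proof}
Let $K$ be as in Lemma \ref{generic}(iii). Each $H_q(K)$ is a direct sum of copies of $N$, so the spectral sequence
$$\Tor^A_p(R,H_q(K))\Longrightarrow H_{p+q}(R\otimes_AK)$$
collapses. The homomorphism of algebras $R\otimes_AH(K)\to H(R\otimes_AK)$ is thus bijective. Its source is the exterior algebra over $R\otimes_AN=R/I$ on the classes of $z_1,\ldots,z_h$. Hence $I$ is q.c.i.

Every relation among the images of $a_1,\ldots,a_h$ is a combination of Koszul boundaries and the $z_i$, so its coefficients are nonunits. The generating set is therefore minimal, and $h(I)=h$. Lemma \ref{ahs}(i) gives $\grade I=0$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a field and let $0\leq d\leq h-1$. There are a complete local $k$-algebra $R$ and a q.c.i.\ ideal $I\subset R$, minimally generated by $h$ elements, such that
$$\grade I=0,\qquad\dim R/I=0,\qquad\dim R=d.$$
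In particular, Conjecture \ref{conj} is false.
\end{theorem}

\begin{proof}
Let $R=R_d$ be given by Theorem \ref{algebras} for $\fa=\p_d$. It is finite over the complete ring $A$ and has support $V(\p_d)$, so it is complete of dimension $d$. Since $\pd_AR<\infty$ and $N$ is maximal Cohen-Macaulay, Lemma \ref{yoshida} gives $\Tor^A_i(R,N)=0$ for $i>0$. By Proposition \ref{basechange}, the ideal $I=(a_1,\ldots,a_h)R$ is q.c.i.\ of grade zero and is minimally generated by $h$ elements. The support of $R/I$ over $A$ is $V(\p_d+(a_1,\ldots,a_h))=\{\m\}$, so $R/I$ is Artinian. Any choice with $d\geq1$ contradicts the conjecture.
\end{proof}

Taking $h=2$ and $d=1$, we obtain the following.

\begin{corollary}
There is a surjection $R\to S$ of local rings with two-generated kernel whose Andr\'e-Quillen homology vanishes in degrees at least $3$, such that $S$ is Artinian and $R$ is a one-dimensional ring that is not Cohen-Macaulay.
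\end{corollary}

\begin{remark}
Two generators are needed, as Conjecture \ref{conj} holds for principal ideals by \cite[Theorem 4.1(b)]{AHS}. That theorem also shows that, for $d\geq 1$, the ideals of Theorem \ref{main} are not quasi-homogeneous, are not generated by exact sequences, and have quotients of infinite complete intersection dimension.
\end{remark}

\section{More applications: Sharp bounds, factorial rings, and intersections}\label{moresec}

\subsection{The possible grades, heights and codimensions}

If $h(I)=0$, then $I$ is generated by a regular sequence and Conjecture \ref{conj} holds. The remaining cases are described by the next theorem.

\begin{theorem}\label{classification}
Let $k$ be a field, and let $h\geq1$ and $g,\eta,\delta\geq 0$ be integers. The following assertions are equivalent:
\begin{itemize}
\item[(i)] There is a q.c.i.\ ideal $I$ in some local ring $R$ with
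$$h(I)=h,\qquad\grade I=g,\qquad\height I=\eta,\qquad\dim R-\dim R/I=\delta;$$
\item[(ii)] There is such an ideal in a local $k$-algebra;
\item[(iii)] $g\leq\eta\leq\delta\leq g+h-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i) and put $S=R/I$. The inequalities $g\leq\eta\leq\delta$ hold for every proper ideal. By Lemma \ref{ahs}(i), the ideal $I$ is minimally generated by a sequence $\underline b$ of length $g+h$. Let $\underline x$ be a sequence in $R$ that lifts a system of parameters of $S$. Then $(\underline b,\underline x)$ is primary to the maximal ideal, so $\dim R\leq g+h+\dim S$. The Euler characteristic of its Koszul complex is
$$\chi(\underline b,\underline x;R)=\sum_q(-1)^q\chi\big(\underline x;H_q(\underline b;R)\big)=\chi(\underline x;S)\sum_q(-1)^q\binom hq=0.$$
For a system of parameters this number is a multiplicity, and so it is positive \cite[Theorem 4.7.6]{BH}. Hence $\dim R<g+h+\dim S$, which proves (iii).

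Assume (iii). Passing from $(R,I)$ to $(R[[v]],(I,v))$ preserves the Koszul homology and $h(I)$, and raises each of $g,\eta,\delta$ by one. We may therefore suppose that $g=0$, so that $\eta\leq\delta\leq h-1$. Take a chain as in Theorem \ref{algebras} with $d=\delta$. Let $\mathfrak k$ be the kernel of $R_\delta\to R_\eta$, and let $\mathfrak M$ be the maximal ideal of $R_\delta$. Consider
$$R'=R_\delta[v,w]/(vw,\ \mathfrak kw)=R_\delta[v]\oplus wR_\eta[w],$$
and let $R$ be its localization at $(\mathfrak M,v,w)$.

As an $A$-module, $R'$ is a direct sum of copies of $R_\delta$ and $R_\eta$. By Lemma \ref{yoshida} and localization, $\Tor^A_i(R,N)=0$ for $i>0$. Proposition \ref{basechange} shows that $I=(a_1,\ldots,a_h)R$ is q.c.i.\ with $h(I)=h$ and $\grade I=0$.

The spectrum of $R'$ is the union of those of $R_\delta[v]$ and $R_\eta[w]$, so $\dim R=\delta+1$. The minimal primes of $I$ are $(\mathfrak M,w)$ and $(\mathfrak M,v)$, so $\dim R/I=1$. The local rings of $R$ at these primes are $R_\delta[v]_{\mathfrak M[v]}$ and $R_\eta[w]_{\mathfrak M[w]}$, of dimensions $\delta$ and $\eta$. Thus $\height I=\eta$, and (ii) holds.
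\end{proof}

\subsection{Unique factorization domains}

The counterexamples of Theorem \ref{main} have nilpotent elements. Domains can be obtained from them by means of the following theorem of Heitmann.

\begin{lemma}[{\cite[Theorem 8]{Hei}}]\label{heitmann}
A complete local ring that contains a field and has depth at least $2$ is the completion of a local unique factorization domain.
\end{lemma}

\begin{corollary}\label{ufd}
For every $n\geq3$ there is a local unique factorization domain of dimension $n$ and depth $2$ having a q.c.i.\ ideal with Artinian quotient.
\end{corollary}

\begin{proof}
Take $(R,I)$ from Theorem \ref{main} with $d=n-2$ and $h=n-1$. By \eqref{depth}, the ring $R$ has depth zero. Hence $T=R[[v,w]]$ has dimension $n$ and depth $2$, and $I'=(I,v,w)$ is a q.c.i.\ ideal with Artinian quotient. By Lemma \ref{heitmann}, $T$ is the completion of a local unique factorization domain $T_0$. Being primary to the maximal ideal, $I'$ is extended from an ideal of $T_0$ with the same quotient. That ideal is q.c.i.\ by Lemma \ref{ahs}(ii).
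\end{proof}

These domains are not excellent, since their completions are not reduced. Our method leaves the following case open.

\begin{question}
Does Conjecture \ref{conj} hold when $R$ is a complete local domain?
\end{question}

\subsection{Relation to the conjectures of Peskine and Szpiro}

Let $M$ be a nonzero finite module of finite projective dimension over a local ring $T$. Two conjectures originating in \cite{PS} predict that $\dim M+\dim M'\leq\dim T$ whenever $M'$ is finite and $M\otimes_TM'$ has finite length, and that $\grade M+\dim M=\dim T$. Our construction is incompatible with both, as we now explain. We claim no priority for this observation. It needs only the modules of Section \ref{dualsec}, whereas Theorems \ref{main} and \ref{classification} depend on the algebra structures of Section \ref{algsec}.

\begin{remark}
Let $1\leq d\leq h-1$, and let $M$ be an $A$-module of finite projective dimension with support $V(\p_d)$, such as the module $W$ in the proof of Theorem \ref{algebras}.

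(i) The module $M\otimes_AN$ has finite length, while $\dim M+\dim N=\dim A+d$.

(ii) The ring $A[v]/(a_1v,\ldots,a_hv)$ is a direct sum of $A$ and copies of $N$. Its localization $T$ at $(\m,v)$ has dimension $h^2+1$. By Lemma \ref{yoshida}, the $T$-module $M\otimes_AT$ has finite projective dimension. Its support is $V(\p_d,v)\cup V(\m T)$, of dimension $d$. The localization of $T$ at $(\p_d,v)$ is $A_{\p_d}$, of dimension $h^2-d$. Hence
$$\grade(M\otimes_AT)+\dim(M\otimes_AT)\leq h^2<\dim T.$$
\end{remark}

The rings in Theorem \ref{main} come from a sequence of existence statements, and we have not computed equations for them. This suggests a final problem.

\begin{question}
What is the least possible length of $R/I$, when $I$ is a q.c.i.\ ideal of grade zero in a local ring $R$ of positive dimension?
\end{question}

\end{document}
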